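\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\skel}{Skel}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\s}{s}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\csn}{csn}
\newcommand{\R}{{\mathbb R}}

\title{Many highly neighborly centrally symmetric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Novik and Zheng proved that for all $d\geq 3$ and $n\geq d+1$, some centrally symmetric $d$-sphere with $2n$ vertices is cs-$\lceil d/2\rceil$-neighborly. We show that there are $2^{\Omega(n^{\lceil d/2\rceil})}$ pairwise non-isomorphic such spheres. The exponent is optimal up to a factor of $\log n$, and it has the same order as the best known lower bound for all simplicial $d$-spheres. The same construction shows that the number of shellable $k$-neighborly $(2k-1)$-spheres with $n$ vertices is $2^{\Theta(n^k)}$. In dimension three we also prove that, for large $n$, there are at least as many cs-$2$-neighborly spheres with $2n$ vertices as there are arbitrary spheres with $\lfloor n/100\rfloor$ vertices.
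\end{abstract}

\section{Introduction}
This paper is about the number of highly neighborly centrally symmetric spheres. A simplicial complex is \emph{centrally symmetric}, or \emph{cs}, if it carries an involution $v\mapsto -v$ that fixes no nonempty face. A complex is \emph{$k$-neighborly} if any $k$ of its vertices span a face. A cs complex is \emph{cs-$k$-neighborly} if this holds for any $k$ vertices that include no pair $\{v,-v\}$. Among $d$-spheres with a given number of vertices, the $\lceil d/2\rceil$-neighborly ones have the largest face numbers \cite{Stanley}. By work of Adin \cite{Adin} and Stanley, the cs-$\lceil d/2\rceil$-neighborly spheres play the same role among cs spheres.

Fix $d\geq 3$. Let $\s(d,n)$ be the number of combinatorial types of simplicial $d$-spheres with $n$ vertices, and let $\sn(d,n)$ count those that are $\lceil d/2\rceil$-neighborly. The best known bounds on the first number are
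\begin{equation}\label{eq:all}
2^{\Omega(n^{\lceil d/2\rceil})}\leq \s(d,n)\leq 2^{O(n^{\lceil d/2\rceil}\log n)}.
\end{equation}
They are due to Kalai \cite{Kalai}, except for the lower bound for odd $d$, which is due to Nevo, Santos, and Wilson \cite{NSW}. Kalai conjectured that $\log\sn(d,n)/\log\s(d,n)\to 1$. Padrol \cite{Padrol} showed that $\sn(d,n)\geq 2^{\Omega(n\log n)}$, and Novik and Zheng \cite{NZ-many} showed that $\sn(d,n)\geq 2^{\Omega(n^{\lfloor d/2\rfloor})}$ for $d\geq 4$. For odd $d$, these exponents fall short of \eqref{eq:all} by roughly a factor of $n$.

Much less is known in the presence of symmetry. Let $\csn(d,n)$ be the number of combinatorial types of cs combinatorial $d$-spheres with $2n$ vertices that are cs-$\lceil d/2\rceil$-neighborly. That $\csn(d,n)\geq 1$ for all $n\geq d+1$ was proved by Jockusch \cite{Jockusch} for $d=3$ and by Novik and Zheng \cite{NZ} for all $d$. In \cite{NZ-new}, Novik and Zheng found $\Omega(2^n)$ such spheres for $d=3$, and a second infinite family for each odd $d\geq 5$. Even dimensions are reached by suspension. Bier spheres give further examples \cite{BPSZ,HY}, but only with $n=d+2$. Thus, for $d\geq 5$ and large $n$, only a bounded number of examples was known.

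Novik and Zheng asked for many new constructions in \cite[Problem 5.2]{NZ}. In \cite[Problems 4.2 and 5.3]{NZ-survey} they asked whether $\sn(d,n)$ and, optimistically, $\csn(d,n)$ reach the lower bound in \eqref{eq:all}. We answer both questions affirmatively. Our main result, Theorem \ref{thm:main}, is that
\[
\csn(d,n)\geq 2^{\Omega(n^{\lceil d/2\rceil})}\qquad\text{for all } d\geq 3.
\]
Without symmetry our spheres are shellable. This gives the sharp count $2^{\Theta(n^k)}$ for shellable $k$-neighborly $(2k-1)$-spheres (Theorem \ref{thm:shellable}). The corresponding count without neighborliness is due to Yang \cite{Yang}; see also \cite{Grisales} on the shellability of relative squeezed balls and spheres.

A factor of $\log n$ remains between the exponents of our lower bound and of the upper bound on $\csn(d,n)$. We do not remove it. For $d=3$, however, we show that removing it is equivalent to removing it from \eqref{eq:all}: by Theorem \ref{thm:three}, for all large $n$,
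\[
\s(3,\lfloor n/100\rfloor)\leq \csn(3,n)\leq \s(3,2n).
\]

The construction retriangulates one ball in the boundary of the cyclic $2k$-polytope without changing its $(k-1)$-skeleton. We take out $\Theta(n^k)$ faces of dimension $k-1$ and put them back in $\Theta(n)$ other places, sorted by the sums of their vertices. A positive fraction of these faces can go to either of two places, independently of one another.

Several ingredients come from earlier work. Making independent choices along level sets of a coordinate sum is an idea of \cite{NSW}. Our order ideals are those of the squeezed and relative squeezed balls of \cite{Kalai,NZ-many}. The ordering of simplices is Rambau's \cite{Rambau}, and Lemma \ref{lm:band} is closely related to Williams' description \cite{Williams} of triangulations of odd-dimensional cyclic polytopes. Retriangulating two antipodal balls in a sphere from \cite{NZ-new} was used in \cite[Section 5]{NZ-survey} to obtain many cs spheres, though not neighborly ones.

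Section 2 collects the background we need. Section 3 contains the construction and the proof of the main result. Section 4 treats shellability and dimension three, and Section 5 lists open questions.

\section{Preliminaries}
We write $\overline V$ for the simplex on a set $V$, $\Delta*\Gamma$ for the join, $\Delta*v$ for the cone, $\lk(G,\Delta)$ for the link of a face, and $\skel_i(\Delta)$ for the $i$-skeleton. The path through $v_1,\dots,v_p$ is denoted by $(v_1,\dots,v_p)$. If $\Gamma$ is a full-dimensional subcomplex of $\Delta$, then $\Delta\backslash\Gamma$ is generated by the facets of $\Delta$ that are not in $\Gamma$.

All balls and spheres we construct are \emph{combinatorial}, that is, PL homeomorphic to a simplex or to its boundary. Every simplicial $3$-sphere is combinatorial. A face of a ball $A$ is \emph{interior} if it is not in $\partial A$, or equivalently, if its link is a sphere. We use the following standard facts; see \cite{Hudson}.
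\begin{itemize}
\item The complement of a $d$-ball in a $d$-sphere is a $d$-ball.
\item The interior faces of a join of two balls are the unions of an interior face of each.
\item Let $A$ be a $d$-ball in a $d$-ball or $d$-sphere $\Delta$. Then every face of $\Delta$ that contains an interior face of $A$ is itself an interior face of $A$.
\item A $d$-ball inside a given $d$-ball is determined by its boundary, since there is no nonzero $d$-cycle mod $2$.
\end{itemize}

\begin{lemma}\label{lm:replace}
Let $\Delta$ be a $d$-ball or a $d$-sphere, and let $A_0,\dots,A_m\subseteq\Delta$ be $d$-balls, no two of which share a facet. Let $\Delta^\circ$ be obtained from $\Delta$ by deleting the interior faces of all the $A_j$. Let $A'_0,\dots,A'_m$ be $d$-balls with $\partial A_j'=\partial A_j$. Assume that no interior face of $A'_j$ lies in $\Delta^\circ$ or in some $A'_i$ with $i\neq j$. Then $\Delta^\circ\cup A_0'\cup\dots\cup A_m'$ is PL homeomorphic to $\Delta$ and has the same boundary.
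\end{lemma}
\begin{proof}
By the third fact above, $\Delta^\circ$ is a subcomplex containing $\partial\Delta$ and every $\partial A_j$. The identity on $\partial A_j$ extends to a PL homeomorphism $A_j\to A_j'$. By assumption, these maps and the identity on $\Delta^\circ$ combine to a bijection.
\end{proof}

We turn to cyclic polytopes. Let $[p,q]=\{p,p+1,\dots,q\}$. A \emph{run} of a finite set of integers is a maximal subset consisting of consecutive integers. A run is \emph{odd} or \emph{even} according to its size. The \emph{position} of an element is its rank in increasing order, starting from $1$. A set is \emph{sparse} if it contains no two consecutive integers.

Let $C_e[p,q]$ be the convex hull of the points $M(i)=(i,i^2,\dots,i^e)\in\R^e$ for $i\in[p,q]$. We identify $M(i)$ with $i$, and triangulations of $C_e[p,q]$ use no other vertices. Let $T_r[p,q]$ be the complex generated by all unions of $r$ disjoint pairs $\{i,i+1\}\subseteq[p,q]$, with $T_0[p,q]=\{\emptyset\}$. Its facets are the $2r$-subsets of $[p,q]$ with no odd run. We order them componentwise.

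\begin{lemma}\label{lm:cyclic}
Let $r\geq 1$ and $q-p\geq 2r$.
\begin{enumerate}
\item The sphere $\partial C_{2r}[p,q]$ is the union of the shellable balls $T_r[p,q]$ and $\overline{\{p,q\}}*T_{r-1}[p+1,q-1]$. Both are triangulations of $C_{2r-1}[p,q]$, and they intersect in their common boundary. This boundary is the union of
\[
\partial^-[p,q]:=T_{r-1}[p+1,q]*p \qquad\text{and}\qquad \partial^+[p,q]:=T_{r-1}[p,q-1]*q.
\]
\item The faces of $T_r[p,q]$ are the subsets of $[p,q]$ with no sparse $(r+1)$-subset.
\item A face of $T_r[p,q]$ is interior if and only if it contains a sparse $r$-subset of $[p+1,q-1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is a standard consequence of Gale's evenness condition; see \cite{Kalai,Rambau,Ziegler}. For part 2, a facet clearly has no sparse $(r+1)$-subset. Conversely, a set with runs of sizes $g_1,g_2,\dots$ has a largest sparse subset of size $\sum\lceil g_i/2\rceil$. Extending an odd run by one element does not change this number, and adding an element to a set with no odd run raises it by one. Hence a set for which this number is at most $r$ extends to a facet. Part 3 follows from part 1 and from part 2 for $r-1$, which is trivial when $r=1$.
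\end{proof}

Let $S=\{s_0<s_1<\dots<s_{2k}\}$ and $B=\{s_1,s_3,\dots,s_{2k-1}\}$. In $\R^{2k-1}$, the Radon partition of $S$ is $(B,S\setminus B)$. So if a triangulation of $C_{2k-1}[p,q]$ contains all the facets $S\setminus\{b\}$ with $b\in B$, then replacing them with the facets $S\setminus\{a\}$, $a\in S\setminus B$, gives another triangulation. We call this the \emph{flip at $S$}. It adds the face $B$, and it adds or removes no other face with at most $k$ vertices.

Following \cite{Rambau}, we order sets $\{f_1<f_2<\cdots\}$ of a fixed size by the lexicographic order of $(f_1,-f_2,f_3,-f_4,\dots)$. Denote this total order by $\prec$. Comparing the two sets at the position of $\min\{y,y'\}$ shows that
\begin{equation}\label{eq:order}
\begin{gathered}
\text{if $y$ has odd position in $\tau\cup\{y\}$ and $y'$ has even position in $\tau\cup\{y'\}$,}\\
\text{then }\ \tau\cup\{y\}\prec\tau\cup\{y'\}.
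\end{gathered}
\end{equation}

Finally, we need one cs sphere to start from. Let $\Delta^d_n$ be the sphere of \cite{NZ}, on the vertices $\pm1,\dots,\pm n$, and let $\Lambda^{2k-1}_n=\lk(\{1,2\},\Delta^{2k+1}_{n+2})$. The following is proved in \cite[Sections 3--5]{NZ-new}; see in particular Proposition 4.3 there.

\begin{theorem}[Novik--Zheng]\label{thm:Lambda}
Let $k\geq 2$ and let $n$ be sufficiently large. Then $\Lambda^{2k-1}_n$ is a cs combinatorial $(2k-1)$-sphere with $2n$ vertices that is cs-$k$-neighborly. It contains an isomorphic copy of $T_k[1,\lfloor n/2\rfloor]$, on the vertices $3,5,7,\dots$.
\end{theorem}

\section{The construction}
Fix $k\geq 2$. We aim to retriangulate $T_k[0,N]$ in many ways, so that each retriangulation can be used in any sphere containing this ball.

\begin{definition}
Let $N\geq 2k$. A \emph{twin} of $T=T_k[0,N]$ is a $(2k-1)$-ball $T'$ such that $\partial T'=\partial T$, $\skel_{k-1}(T')=\skel_{k-1}(T)$, and every interior face of $T'$ contains a sparse $k$-subset of $[1,N-1]$.
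\end{definition}

\begin{lemma}\label{lm:twin}
Let $\Delta$ be a $(2k-1)$-sphere that contains $T=T_k[0,N]$, and let $T'$ be a twin of $T$. Then $(\Delta\backslash T)\cup T'$ is a $(2k-1)$-sphere with the same $(k-1)$-skeleton as $\Delta$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:cyclic}, every sparse $k$-subset of $[1,N-1]$ is an interior face of $T$. Hence no interior face of $T'$ lies in $\Delta\backslash T$, and Lemma \ref{lm:replace} applies.
\end{proof}

Twins will be assembled from smaller balls. From now on, let $m\geq 2k$, and let $\mathcal S$ be the family of all sparse $k$-subsets of $[1,m]$.

\begin{definition}
Let $W_\emptyset=\overline{\{0,m+1\}}*T_{k-1}[1,m]$. A \emph{filling} is a $(2k-1)$-ball $W$ with vertex set $[0,m+1]$ and $\partial W=\partial W_\emptyset$. We write $X(W)$ for the family of members of $\mathcal S$ that are faces of $W$.
\end{definition}

Every triangulation of $C_{2k-1}[0,m+1]$ is a filling. For example, $X(W_\emptyset)=\emptyset$ and $X(T_k[0,m+1])=\mathcal S$.

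Let $N\geq 3m+1$. Put $e_0=\{0,m+1\}$ and $e_j=\{m+2j,m+2j+1\}$ for $1\leq j\leq m$. These pairs are disjoint. The ball $T_k[0,N]$ contains the balls
\[
A_0=T_k[0,m+1]\qquad\text{and}\qquad A_j=\overline{e_j}*T_{k-1}[1,m]\quad(1\leq j\leq m),
\]
no two of which share a facet. Let $\phi_0$ be the identity. For $j\geq 1$, let $\phi_j$ fix $[1,m]$ pointwise and send $m+1\mapsto m+2j$ and $0\mapsto m+2j+1$. Then $\partial A_j=\phi_j(\partial W_\emptyset)$ for all $j\geq 0$.

\begin{lemma}\label{lm:assemble}
Let $W_0,\dots,W_m$ be fillings such that every member of $\mathcal S$ lies in exactly one of $X(W_0),\dots,X(W_m)$. Then replacing each $A_j$ with $\phi_j(W_j)$ turns $T=T_k[0,N]$ into a twin $T'$ of $T$. The twin $T'$ determines $W_0,\dots,W_m$.
\end{lemma}
\begin{proof}
We check the hypothesis of Lemma \ref{lm:replace}. Let $G$ be an interior face of $\phi_j(W_j)$. There are two cases.

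Suppose first that $G$ contains some $B\in\mathcal S$. Then $B\in X(W_j)$, so $G\notin\phi_i(W_i)$ for $i\neq j$. Also, $B$ is an interior face of $A_0$. So if $G$ is a face of $T$, then it is interior to $A_0$ and gets deleted.

Suppose next that $G$ contains no member of $\mathcal S$. By Lemma \ref{lm:cyclic}(2), $G$ is a face of $\phi_j(W_\emptyset)$. It is not in the boundary, so it is an interior face of that ball. By Lemma \ref{lm:cyclic}(3),
\[
G\supseteq e_j\cup H\quad\text{for some sparse $(k-1)$-subset $H$ of $[2,m-1]$.}
\]
As $G$ contains $e_j$, it is not in $\phi_i(W_i)$ for $i\neq j$. If $j\geq 1$, then $G$ is interior to $A_j=\phi_j(W_\emptyset)$ and gets deleted. If $j=0$, then $e_0\cup H$ is a sparse $(k+1)$-set, so $G\notin T$.

Thus $T'$ is a ball with $\partial T'=\partial T$. Among sets of size at most $k$, we deleted exactly the members of $\mathcal S$, and we added exactly the members of $\bigcup_j X(W_j)=\mathcal S$. So the $(k-1)$-skeleton is unchanged.

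An interior face of $T'$ is either an interior face of $T$ or a face $G$ as above. In each case it contains a sparse $k$-subset of $[1,N-1]$: use Lemma \ref{lm:cyclic}(3), the set $B$, or the set $H\cup\{\phi_j(m+1)\}$, respectively. Hence $T'$ is a twin. Finally, $\phi_j(W_j)$ is the only ball in $T'$ with boundary $\partial A_j$.
\end{proof}

We now need many partitions of $\mathcal S$ into families of the form $X(W)$. For $B\in\mathcal S$, define
\[
\wt(B)=\sum_{b\in B}b,\qquad B^-=\bigcup_{b\in B}\{b-1,b\},\qquad B^+=\bigcup_{b\in B}\{b,b+1\}.
\]
Both $B^-$ and $B^+$ are facets of $T_k[0,m+1]$. Any facet $F$ containing $B$ has one element of $B$ in each of its pairs, and so $B^-\leq F\leq B^+$.

A \emph{wall} is a $(2k-1)$-subset $\sigma$ of $[1,m]$ with exactly one odd run. Extending this run by one element to the left or to the right gives two facets $\sigma^-<\sigma^+$ of $T_k[0,m+1]$. Given an order ideal $I$ of facets of $T_k[0,m+1]$, we say that $\sigma$ is \emph{cut} if $\sigma^-\in I$ and $\sigma^+\notin I$.

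For instance, let $k=2$ and let $I$ consist of the facets $\{i,i+1,j,j+1\}$ with $i+j\leq t$. The cut walls are then the triangles of a zigzag strip whose diagonals are the sparse pairs of weight $t+1$ or $t+2$. The next lemma inserts these diagonals one at a time, starting from the shortest.

\begin{lemma}\label{lm:ideal}
For every order ideal $I$, there is a triangulation $W_I$ of $C_{2k-1}[0,m+1]$ such that
\begin{enumerate}
\item $\sigma\cup\{0\}$ and $\sigma\cup\{m+1\}$ are facets of $W_I$ for every cut wall $\sigma$, and
\item $X(W_I)=\{B\in\mathcal S : B^-\in I,\ B^+\notin I\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $W_\emptyset$. Go through the cut walls $\sigma$ in decreasing $\prec$-order, and perform the flip at $\sigma\cup e_0$ for each. This flip removes the facets $(\sigma\setminus\{y\})\cup e_0$ with $y$ in odd position in $\sigma$. It creates those with $y$ in even position, together with $\sigma\cup\{0\}$ and $\sigma\cup\{m+1\}$.

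We must show that each flip is possible. Let $\sigma=\tau\cup\{y\}$ be a cut wall with $y$ in odd position. We claim that $\tau\cup e_0$ is a facet of $W_\emptyset$ or is created by an earlier flip, and that no other flip removes it. The set $\tau$ has either zero or two odd runs.

Suppose $\tau$ has no odd run. Then $\tau\cup e_0$ is a facet of $W_\emptyset$. For any $x<x'$ in $[1,m]\setminus\tau$ we have $(\tau\cup\{x\})^+\leq(\tau\cup\{x'\})^-$. So $\sigma$ is the only cut wall containing $\tau$, and the claim holds.

Suppose $\tau$ has two odd runs $[p,q]$ and $[p',q']$ with $q<p'$. A wall containing $\tau$ arises by adding $p-1$ or $q'+1$, which lands in odd position, or by adding $q+1$ or $p'-1$, which lands in even position. Consider the facets
\[
F_0=\tau\cup\{p-1,p'-1\}\ <\ F_1=\tau\cup\{p-1,q'+1\}\ <\ F_2=\tau\cup\{q+1,q'+1\}.
\]
The pair $(\sigma^-,\sigma^+)$ is $(F_0,F_1)$ if $y=p-1$, and it is $(F_1,F_2)$ if $y=q'+1$. Only one of these two pairs can be separated by $I$, so no other flip removes $\tau\cup e_0$. Moreover, $F_0\in I$ and $F_2\notin I$.

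If $q+1=p'-1$, then the wall $\tau\cup\{q+1\}$ lies between $F_0$ and $F_2$, so it is cut. Otherwise, let $F_1'=\tau\cup\{q+1,p'-1\}$. The wall $\tau\cup\{p'-1\}$ lies between $F_0$ and $F_1'$, and the wall $\tau\cup\{q+1\}$ lies between $F_1'$ and $F_2$, so one of them is cut. In either case there is a cut wall $\tau\cup\{y'\}$ with $y'$ in even position. By \eqref{eq:order} it is treated before $\sigma$, and its flip creates $\tau\cup e_0$. This proves the claim.

Let $W_I$ be the resulting triangulation. Part 1 holds because only facets containing $e_0$ are ever removed.

For part 2, each member $B$ of $X(W_I)$ was added by some flip, so it lies in a cut wall $\sigma$. Then $B^-\leq\sigma^-$ and $\sigma^+\leq B^+$, which gives $B^-\in I$ and $B^+\notin I$. Conversely, assume that $B^-\in I$ and $B^+\notin I$. Split $B$ into maximal progressions $\{p_i,p_i+2,\dots,q_i\}$, $1\leq i\leq r$, listed from left to right. For $0\leq h\leq r$, let
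\[
E_h=\bigcup_{i\leq h}[p_i,q_i+1]\ \cup\ \bigcup_{i>h}[p_i-1,q_i].
\]
These are facets, with $E_0=B^-$ and $E_r=B^+$. Each $\sigma_h=E_{h-1}\cap E_h$ is a wall containing $B$, with $\sigma_h^-=E_{h-1}$ and $\sigma_h^+=E_h$. One of these walls is cut, so $B\in W_I$ by part 1.
\end{proof}

The families in Lemma \ref{lm:ideal} can be enlarged freely at both ends.

\begin{lemma}\label{lm:band}
Let $t$ be an integer, and let $X\subseteq\mathcal S$ satisfy
\[
\{B : t<\wt(B)\leq t+k\}\ \subseteq\ X\ \subseteq\ \{B : t\leq\wt(B)\leq t+k+1\}.
\]
Then $X=X(W)$ for some triangulation $W$ of $C_{2k-1}[0,m+1]$.
\end{lemma}
\begin{proof}
For a facet $F$ of $T_k[0,m+1]$, let $\ell(F)$ be the sum of its elements in odd position. The function $\ell$ is strictly increasing, with $\ell(B^+)=\wt(B)$ and $\ell(B^-)=\wt(B)-k$. Define
\begin{align*}
I'&=\{B^+ : B\in X,\ \wt(B)=t,\ m\in B\},\\
I''&=\{B^- : B\in X,\ \wt(B)=t+k+1,\ 1\in B\},\\
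I&=\big(\{F:\ell(F)\leq t\}\setminus I'\big)\cup I''.
\end{align*}
Members of $I'$ have $\ell=t$ and contain $m+1$. Members of $I''$ have $\ell=t+1$ and contain $0$ but not $m+1$. Hence no member of $I'$ lies below a member of $I''$, and $I$ is an order ideal.

No facet $B^-$ contains $m+1$, and no facet $B^+$ contains $0$. Thus Lemma \ref{lm:ideal}(2) shows that $X(W_I)\subseteq X$, and that the members of $X\setminus X(W_I)$ are of two kinds.
\begin{enumerate}
\item Sets $B\in X$ with $\wt(B)=t$ and $m\notin B$. Here $B^+\subseteq[1,m]$ and $B^+\in I$. For $b\in B$, the set $\sigma=B^+\setminus\{b\}$ is a wall with $\sigma^-=B^+$. Since $\ell(\sigma^+)>t$ and $0\notin\sigma^+$, this wall is cut. So all the sets $\sigma\cup\{0\}$ are facets of $W_I$, and the flip at $B^+\cup\{0\}$ adds $B$.
\item Sets $B\in X$ with $\wt(B)=t+k+1$ and $1\notin B$. Here $B^-\subseteq[1,m]$ and $B^-\notin I$. For $b\in B$, the set $\sigma=B^-\setminus\{b\}$ is a wall with $\sigma^+=B^-$. Since $\ell(\sigma^-)\leq t$ and $m+1\notin\sigma^-$, this wall is cut. So all the sets $\sigma\cup\{m+1\}$ are facets of $W_I$, and the flip at $B^-\cup\{m+1\}$ adds $B$.
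\end{enumerate}
In both cases $\sigma$ determines $B$. Hence these flips remove disjoint sets of facets, and we can perform all of them.
\end{proof}

\begin{corollary}\label{cor:twins}
The ball $T_k[0,N]$ has at least $2^{(1-o(1))(N/3)^k/(k+1)!}$ twins. They can all be obtained from Lemma \ref{lm:assemble} using triangulations of $C_{2k-1}[0,m+1]$ as fillings.
\end{corollary}
\begin{proof}
Take $m=\lfloor(N-1)/3\rfloor$. Every $B\in\mathcal S$ has $0<\wt(B)<(k+1)m$. Distribute $\mathcal S$ among families $X_0,\dots,X_m$ as follows. If $(k+1)j<\wt(B)<(k+1)(j+1)$, put $B$ in $X_j$. If $\wt(B)=(k+1)j$, put $B$ in either $X_{j-1}$ or $X_j$, at will.

Each $X_j$ satisfies the hypothesis of Lemma \ref{lm:band} with $t=(k+1)j$. By Lemma \ref{lm:assemble}, each distribution yields a twin, and different distributions yield different twins.

It remains to count the sets whose weight is divisible by $k+1$. Once the $k-1$ smallest elements of $B$ are fixed, the largest ranges over an interval. So this count is $|\mathcal S|/(k+1)+O(m^{k-1})=m^k/(k+1)!+O(m^{k-1})$.
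\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $d\geq 3$ and $k=\lceil d/2\rceil$. Then, as $n\to\infty$,
\[
(1-o(1))\,\frac{(n/6)^k}{(k+1)!}\ \leq\ \log_2\csn(d,n)\ \leq\ O(n^k\log n).
\]
In particular, there are $2^{\Omega(n^{\lceil d/2\rceil})}$ pairwise non-isomorphic cs combinatorial $d$-spheres with $2n$ vertices that are cs-$\lceil d/2\rceil$-neighborly.
\end{theorem}
\begin{proof}
The upper bound follows from \eqref{eq:all}. For the lower bound, first let $d=2k-1$. By Theorem \ref{thm:Lambda}, the sphere $\Lambda=\Lambda^{2k-1}_n$ contains a copy $T$ of $T_k[0,N]$ with $N=\lfloor n/2\rfloor-1$. Any two vertices of $T$ are adjacent, so $T$ and $-T$ have no vertex in common.

Given a twin $T'$, apply Lemma \ref{lm:twin} twice, replacing $T$ with $T'$ and then $-T$ with $-T'$. The result is a sphere that is invariant under $v\mapsto-v$ and has the same $(k-1)$-skeleton as $\Lambda$. In particular, it has no edge $\{v,-v\}$. It is therefore cs and cs-$k$-neighborly.

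Different twins give different complexes on the same vertex set. At most $(2n)!=2^{o(n^k)}$ of these are isomorphic to a given one. The bound now follows from Corollary \ref{cor:twins}.

For $d=2k$, take the suspensions of the $(2k-1)$-spheres with $2n-2$ vertices just constructed. They are distinct, cs, and cs-$k$-neighborly, and we again divide by $(2n)!$.
\end{proof}

\section{Properties}
In this section we prove two results on the sharpness of the construction. The first concerns shellability. A \emph{shelling} of a pair $(\Delta,\Gamma)$ is an ordering of the facets of $\Delta$ not in $\Gamma$ with the following property: for each facet $F$, the faces of $F$ that lie neither in $\Gamma$ nor in an earlier facet form an interval $[R,F]=\{G: R\subseteq G\subseteq F\}$. The case where $\Gamma$ is void is ordinary shellability.

For a set $F$, let $R(F)$ be the set of its elements in even position. The next lemma is essentially due to Rambau \cite{Rambau}. We include a proof because we need the intervals.

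\begin{lemma}\label{lm:shell}
Let $r\geq 1$, and let $W$ be a triangulation of $C_{2r-1}[p,q]$.
\begin{enumerate}
\item The intervals $[R(F),F]$, where $F$ is a facet of $W$, partition the faces of $W$ that are not in $\partial^-[p,q]$.
\item The pairs $(W,\partial^-[p,q])$ and $(W,\partial^+[p,q])$ are shellable.
\item If $W=T_r[p,q]$, then every linear extension of the componentwise order is a shelling of $(W,\partial^-[p,q])$, with the intervals of part 1.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi$ be the last coordinate vector, and let $F=\{f_1<\dots<f_{2r}\}$ be a facet. Then $\xi=\sum\lambda_iM(f_i)$, where $\lambda_i=\prod_{j\neq i}(f_i-f_j)^{-1}$ and $\sum\lambda_i=0$. The $\lambda_i$ are nonzero, and they are positive exactly for even $i$. So a point that moves from the relative interior of a face $G$ in direction $-\xi$ immediately enters the interior of $F$ if and only if $R(F)\subseteq G\subseteq F$.

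No ridge is parallel to $\xi$. Hence the point either enters exactly one facet or leaves the polytope. It leaves exactly when $G$ lies in a boundary ridge $F\setminus\{y\}$ with $y\in R(F)$, and these ridges are the facets of $\partial^-[p,q]$. This proves part 1.

Call an ordering of the facets \emph{good} if, for every interior ridge $F\setminus\{y\}$ with $y\in R(F)$, the other facet containing that ridge precedes $F$. In a good ordering, the first facet $F$ containing a face $G\notin\partial^-[p,q]$ satisfies $R(F)\subseteq G$. So by part 1, a good ordering is a shelling of $(W,\partial^-[p,q])$ with the intervals $[R(F),F]$.

By part 1, the other facet containing such a ridge arises by adding an element in odd position. Thus $\prec$ is good by \eqref{eq:order}. Together with the reflection $i\mapsto p+q-i$, this gives part 2. For $W=T_r[p,q]$, the other facet is componentwise smaller than $F$, which gives part 3.
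\end{proof}

\begin{theorem}\label{thm:shellable}
For every $k\geq 2$, the number of combinatorial types of shellable $k$-neighborly $(2k-1)$-spheres with $n$ vertices is $2^{\Theta(n^k)}$. In particular, $\sn(2k-1,n)\geq 2^{\Omega(n^k)}$.
\end{theorem}
\begin{proof}
These spheres have $O(n^k)$ facets. Benedetti and Ziegler \cite{BZ} proved that there are at most $2^{d^2f}$ shellable $d$-spheres with $f$ facets. This gives the upper bound.

For the lower bound, let $N=n-2$ and $T=T_k[0,N]$, and let $T'$ be one of the twins from Corollary \ref{cor:twins}. We first show that $(T',\partial^-[0,N])$ is shellable.

Order the facets of $T$ by their last pair. Among the facets with last pair $e_j$, $j\geq 1$, list first those containing $0$, then those of $A_j$, and then the rest. This refines to a linear extension of the componentwise order, which is a shelling of $(T,\partial^-[0,N])$ by Lemma \ref{lm:shell}(3). In this shelling each $A_j$, $j\geq 0$, forms a consecutive block.

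By Lemma \ref{lm:shell}(1), the block $A_0$ is attached to the preceding complex along $\partial^-[0,m+1]$. For $j\geq 1$, apply the same lemma to $T_{k-1}[1,m]$. It shows that the new faces in the block $A_j$ are those that contain $\phi_j(0)=m+2j+1$ and whose intersection with $[1,m]$ is not in $T_{k-2}[2,m]*1$. Since
\[
T_{k-1}[0,m]=T_{k-1}[1,m]\ \cup\ \big(\overline{\{0,1\}}*T_{k-2}[2,m]\big),
\]
these are exactly the faces of $A_j$ outside $\phi_j(\partial^+[0,m+1])$.

By Lemma \ref{lm:shell}(2), we can replace each block with a shelling of $\phi_j(W_j)$ relative to the same subcomplex of its boundary. A facet outside the block meets $A_j$ and $\phi_j(W_j)$ in the same boundary faces, so the other steps are unaffected. Hence $(T',\partial^-[0,N])$ is shellable.

Now replace $T$ with $T'$ in $\partial C_{2k}[-1,N]$. By Lemma \ref{lm:twin}, this gives a $k$-neighborly sphere with $n$ vertices. It is the union of the two balls
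\[
\big(\partial^-[0,N]*(-1)\big)\cup T'\qquad\text{and}\qquad \overline{\{-1,N\}}*T_{k-1}[0,N-1].
\]
The first is shellable: shell the cone, and then $T'$. The second is shellable by Lemma \ref{lm:cyclic}. A shelling of the first, followed by the reverse of a shelling of the second, is a shelling of the sphere. Corollary \ref{cor:twins} and division by $n!$ complete the proof.
\end{proof}

Lemma \ref{lm:assemble} allows fillings that are not triangulations of a cyclic polytope. Our second result uses this freedom to encode an arbitrary $3$-sphere in a neighborly one. Passing to neighborly triangulations of $3$-manifolds by way of a stacked ball through all the vertices goes back to Walkup \cite{Walkup}. Here it is essential that the number of vertices grows only linearly.

\begin{lemma}\label{lm:hamilton}
To each $3$-sphere $\Delta$ with $n$ vertices one can assign a $3$-sphere $\widehat\Delta$ with $4n-10$ vertices that has an edge $xy$ whose link passes through all the other vertices. Each $\widehat\Delta$ arises from at most $2^{O(n\log n)}$ combinatorial types of $\Delta$.
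\end{lemma}
\begin{proof}
Choose a facet $\{a,a',b,b'\}$ of $\Delta$, and replace it with its complement in $\partial\overline{\{x,a,a'\}}*\partial\overline{\{y,b,b'\}}$, where $x$ and $y$ are new vertices. The resulting sphere has the following property, which we will maintain:
\begin{center}
every neighbor of $x$ or $y$, other than $x$ and $y$, lies in $\lk(xy)$.
\end{center}

Suppose some vertex other than $x,y$ is outside $\lk(xy)$. By connectedness, some such vertex $w$ is adjacent to a vertex $v\in\lk(xy)$. Note that $xw$ and $yw$ are not edges. The graph of the $2$-sphere $\lk(v)$ is $2$-connected, so it has a cycle $Z$ through the edge $xy$ and the vertex $w$. This cycle splits $\lk(v)$ into two disks $D$ and $D'$.

Take new vertices $u,u',v'$, and let $K$ be the disk with boundary $Z$ that consists of
\begin{itemize}
\item the triangle $xyw$;
\item the cone with apex $u$ over the cycle formed by $wy$ and the arc of $Z$ from $y$ to $w$ that avoids $x$;
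\item the cone with apex $u'$ over the cycle formed by $wx$ and the arc of $Z$ from $x$ to $w$ that avoids $y$.
\end{itemize}
Replace the star of $v$ with the ball $\big((D\cup K)*v\big)\cup\big((D'\cup K)*v'\big)$. Each interior face of this ball contains one of $v,v',u,u',xw,yw$, so Lemma \ref{lm:replace} applies.

The pairs $xu$ and $yu'$ are not yet edges. Perform two bistellar flips. First replace $\{x,y,v,w\}$ and $\{u,y,v,w\}$ with three tetrahedra around $xu$. Then replace $\{x,y,v',w\}$ and $\{u',x,v',w\}$ with three tetrahedra around $yu'$. Altogether, the vertex $v$ of $\lk(xy)$ has been replaced with the path $(v,u,w,u',v')$. All new neighbors of $x$ and $y$ are on this path, so the property is maintained.

After $n-4$ such steps we obtain $\widehat\Delta$, with $n+2+3(n-4)=4n-10$ vertices. A step can be undone if we know $x,y,v,v',w,u,u'$: reverse the two flips, and replace the union of the stars of $v$ and $v'$ with the cone over its boundary. So $\Delta$ is determined by $\widehat\Delta$ and a list of $O(n)$ of its vertices.
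\end{proof}

\begin{theorem}\label{thm:three}
For all sufficiently large $n$,
\[
\s(3,\lfloor n/100\rfloor)\leq\csn(3,n)\leq\s(3,2n)\quad\text{and}\quad \s(3,\lfloor n/100\rfloor)\leq\sn(3,n)\leq\s(3,n).
\]
\end{theorem}
\begin{proof}
The upper bounds are trivial. Let $k=2$ and $\nu=\lfloor n/100\rfloor$, and let $\Delta$ be a $3$-sphere with $\nu$ vertices. Put $p=4\nu-12$, $m=4p-3$, and $z_i=4i-3$ for $1\leq i\leq p$. Label the vertices of $\widehat\Delta$ so that $x=0$, $y=m+1$, and $\lk(xy)$ passes through $z_1,\dots,z_p$ in this order. Then $\widehat\Delta$ contains the ball $A=\overline{e_0}*(z_1,\dots,z_p)$.

Start with $W_\emptyset$. For each $z=z_i$ with $i<p$, perform the flips at $\sigma\cup e_0$ for
\[
\sigma=\{z+1,z+2,z+3\},\quad \{z+1,z+3,z+4\},\quad \{z,z+1,z+4\},
\]
in this order. They add the edges $\{z+1,z+3\}$, $\{z+1,z+4\}$, and $\{z,z+4\}$. The resulting ball contains $A$ as an induced subcomplex. By Lemma \ref{lm:replace}, we may therefore replace $A$ with $\widehat\Delta\backslash A$. This gives a filling $W_0$ that determines $\widehat\Delta$.

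Each member of $X(W_0)$ has the form $\{z_i,z_j\}$, $\{z_i+1,z_i+3\}$, or $\{z_i+1,z_i+4\}$. So its weight is $2$ or $3$ modulo $4$. For $1\leq j\leq m$, let
\[
X_j=\{B\in\mathcal S : 4j-1\leq\wt(B)\leq 4j+2\}\setminus X(W_0).
\]
This family contains all sparse pairs of weight $4j$ or $4j+1$. By Lemma \ref{lm:band} with $t=4j-1$, it equals $X(W_j)$ for some filling $W_j$.

The families $X(W_0),\dots,X(W_m)$ partition $\mathcal S$. So Lemma \ref{lm:assemble} gives a twin of $T_2[0,N]$, where $N=3m+1=48\nu-152$, and this twin determines $\widehat\Delta$. By Lemma \ref{lm:hamilton}, $T_2[0,N]$ has at least $\s(3,\nu)\,2^{-O(n\log n)}$ twins.

The ball $T_2[1,\lfloor n/2\rfloor]$ has at least $50\nu$ vertices, so it contains vertex-disjoint copies of $T_2[0,N]$ and $T_2[0,2\nu]$. The latter has $2^{\Omega(n^2)}$ twins by Corollary \ref{cor:twins}. Replace the two copies with twins independently, either in $\partial C_4[1,n]$, or in $\Lambda^3_n$ together with their antipodes as in the proof of Theorem \ref{thm:main}. After dividing by $(2n)!$, we obtain at least
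\[
\s(3,\nu)\,2^{\Omega(n^2)-O(n\log n)}\geq\s(3,\nu)
\]
combinatorial types in each case.
\end{proof}

The last statement below is a weak form of Kalai's conjecture in dimension three.

\begin{corollary}\label{cor:three}
If one of $\log\s(3,n)$, $\log\sn(3,n)$, and $\log\csn(3,n)$ is $\Theta(n^2)$, then all three are. The same holds for $\Theta(n^2\log n)$. Moreover,
\[
\limsup_{n\to\infty}\frac{\log\sn(3,n)}{\log\s(3,n)}\geq 10^{-4}.
\]
\end{corollary}
\begin{proof}
The first two statements are immediate from Theorem \ref{thm:three}. For the third, let $a_j=\log\s(3,100^j)$. By \eqref{eq:all}, $a_j=O(j\,10^{4j})$, and so $\limsup a_{j-1}/a_j\geq 10^{-4}$. By Theorem \ref{thm:three}, $\log\sn(3,100^j)\geq a_{j-1}$ for large $j$.
\end{proof}

\section{Closing remarks and questions}
Theorem \ref{thm:main} leaves the exact order of $\log\csn(d,n)$ undetermined.

\begin{problem}
Is $\csn(d,n)=2^{\Theta(n^{\lceil d/2\rceil})}$ for all $d\geq 3$?
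\end{problem}

Our spheres have $\Theta(n^{\lceil d/2\rceil})$ facets. So the answer is yes if the number of $d$-spheres grows at most exponentially with the number of facets. Whether it does is a question of Ambj{\o}rn, Durhuus, and Jonsson \cite{ADJ} and of Gromov \cite{Gromov}, which is open even for $d=3$; see \cite{DP}. Any improvement of the order of the exponent in our lower bound would answer that question in the negative.

The proof of Theorem \ref{thm:shellable} uses the shellability of the part of the cyclic polytope outside $T$. We have no such result for $\Lambda^{2k-1}_n$, and we do not claim that the cs spheres of Theorem \ref{thm:main} are shellable.

\begin{problem}
Are there $2^{\Omega(n^{\lceil d/2\rceil})}$ shellable cs $d$-spheres with $2n$ vertices that are cs-$\lceil d/2\rceil$-neighborly?
\end{problem}

Lemmas \ref{lm:assemble} and \ref{lm:band} hold in every odd dimension, whereas Lemma \ref{lm:hamilton} relies on vertex links being $2$-spheres.

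\begin{problem}
Let $d\geq 4$. Is there a constant $c>0$ such that $\csn(d,n)\geq\s(d,\lfloor cn\rfloor)$ for all large $n$?
\end{problem}

\end{document}
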